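\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,enumitem,bm}
\setlist[enumerate]{leftmargin=*,label=\rm{(\arabic*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Tc}{\mathcal T}
\newcommand{\pp}{\mathfrak p}
\newcommand{\ou}{\mathrm{ou}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pmat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

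\title{All congruences for odd strongly unimodal sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{congruences, larger sieve, mixed mock modular forms, mock theta functions, unimodal sequences}

\begin{document}

\begin{abstract}
We determine every congruence, to any modulus and on any arithmetic progression, for the number of odd strongly unimodal sequences. In particular, we prove the conjecture of Banerjee and Ghosh Dastidar that there is none modulo $8$. Thus the modulus $4$ in the congruences of Bringmann and Lovejoy is optimal. The proof combines the $q$-expansion principle, the larger sieve, and the Cartier operator.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

An {\it odd strongly unimodal sequence} of {\it weight} $n$ is a list of odd positive integers
\[
a_1<\dots<a_r<c>b_1>\dots>b_s
\]
with sum $n$. Write $\ou^*(n)$ for the number of these. For instance $\ou^*(8)=4$, which counts $(1,7)$, $(7,1)$, $(3,5)$, and $(5,3)$.

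Bringmann and Lovejoy \cite[Proposition 6.1, Theorems 1.5 and 6.2]{BL} proved that
\begin{equation}\label{parity}
\ou^*(n)\text{ is odd}\iff 3n-1\text{ is twice a square},
\end{equation}
and they found infinite families of congruences modulo $4$, such as $\ou^*(100n+37)\equiv0\pmod4$. They asked which of their progressions can be enlarged. Banerjee and Ghosh Dastidar \cite[Theorem 1.5]{BG} answered this by showing that, for odd $n$,
\begin{equation}\label{BG}
\ou^*(n)\equiv2\pmod4\iff 3n-1=\varepsilon\ell^{4k+1}m^2
\end{equation}
with $\varepsilon\in\{1,2\}$, $k\ge0$, a prime $\ell\equiv5,7\pmod 8$, and $\ell\nmid m$. They also conjectured \cite[Conjecture 2]{BG} that there is no progression on which $\ou^*(n)$ is always divisible by $8$.

We prove this conjecture, and we also settle the case of even $n$ modulo $4$ and that of odd moduli.

\begin{theorem}\label{T:main}
Let $A,B,M\in\N$ and $r\in\Z$. Assume one of the following:
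\begin{enumerate}
\item $8\mid M$;
\item $4\mid M$, and the progression $B\pmod A$ contains an even integer;
\item $M$ has an odd prime factor.
\end{enumerate}
Then, as $X\to\infty$,
\[
\#\{1\le n\le X: n\equiv B\ (\mathrm{mod}\ A),\ \ou^*(n)\not\equiv r\ (\mathrm{mod}\ M)\}\gg_{A,M}X^{\frac19}.
\]
\end{theorem}

The proof does not use \eqref{parity} or \eqref{BG}. Combined with them, the theorem gives the complete list of congruences. Let $\nu_\ell$ be the $\ell$-adic valuation.

\begin{theorem}\label{T:list}
Let $A,B\in\N$, $M\ge2$, and $r\in\Z$. Put $D:=3B-1$, and let $\Tc$ be the set of odd primes $\ell$ for which $\nu_\ell(D)$ is odd and less than $\nu_\ell(3A)$. Then
\[
\ou^*(n)\equiv r\pmod M\qquad\text{for all positive }n\equiv B\pmod A
\]
if and only if $M\mid r$ and one of the following holds:
\begin{enumerate}
\item $M=2$, and $D$ is not of the form $2x^2$ modulo $3A$.
\item $M=4$, $A$ is even, $B$ is odd, and one of the following is true:
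\begin{enumerate}[label=\rm{(\alph*)}]
\item $|\Tc|\ge2$;
\item $\Tc=\{\ell\}$, where $\ell\equiv1,3\pmod8$, or $\nu_\ell(D)\equiv3\pmod4$, or $D$ is of neither of the forms $\ell x^2$, $2\ell x^2$ modulo $3A$;
\item $\Tc=\emptyset$, $\nu_2(A)\ge\nu_2(D)+3$, the odd part of $D$ is $1$ or $3$ modulo $8$, and $D$ is not of the form $2x^2$ modulo $3A$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}
The closest analogue of Theorem \ref{T:main} is Radu's theorem \cite{Ra} that the partition function has no congruence modulo $2$ or $3$ on a progression. Ahlgren and Kim \cite{AK} and Andersen \cite{An} adapted his method to mock theta functions.
\end{remark}

The generating function of $\ou^*(n)$ involves the product of a mock theta function and a modular function. Restricting to a progression does not remove the non-holomorphic part of this product, so Radu's method does not apply directly. Most of our work goes into overcoming this.

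Let $q:=e^{2\pi i\tau}$ and $v:=\operatorname{Im}(\tau)$. For an odd periodic function $\phi:\Z\to\Z$ set
\[
R_\phi(\tau):=\sum_{b\ge1}\phi(b)\beta\left(4b^2v\right)q^{-b^2},\qquad \beta(x):=\int_x^\infty w^{-\frac12}e^{-\pi w}dw.
\]
We say that a series $H\in\Z((q))$, convergent for $0<|q|<1$, has {\it type} $\phi$ if $H-\frac12R_\phi$ is modular of weight $\frac12$. Let $\Oc$ be the ring of weakly holomorphic modular forms of weight $0$, on congruence subgroups, whose expansions lie in $\Z((q))$.

\begin{theorem}\label{T:indep}
Let $p$ be any prime. Suppose that $H_1,\dots,H_J$ have types $\phi_1,\dots,\phi_J$, and that $c_1,\dots,c_J\in\Oc$ are linearly independent modulo $p$. If $\sum_ic_iH_i$ is congruent modulo $p$ to a weakly holomorphic form of weight $\frac12$ in $\Z((q))$, then $\phi_i\equiv0\pmod p$ for all $i$.
\end{theorem}

The conjecture of \cite{BG} requires the case $p=2$, where the factor $\frac12$ in the definition of type matters.

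\begin{remark}
For odd $p$, Olivetto \cite{Ol} showed that the non-holomorphic part obstructs congruences between certain mock theta functions and weakly holomorphic forms. As in that paper and in work of Beckwith, Raum, and Richter \cite{BRR}, we multiply by a theta function. The invariance under squares in Lemma \ref{L:free} is modelled on \cite{Ra}.
\end{remark}

Section 2 collects background material. In Section 3 we treat a single mock theta function modulo $p$. Section 4 studies sparse solutions of linear equations with modular coefficients, and Section 5 deduces Theorem \ref{T:indep}. Section 6 deals with the modular factor of our generating function. Theorems \ref{T:main} and \ref{T:list} are proved in Section 7, and Section 8 lists what remains open.

\section{Preliminaries}

\subsection{Modular forms modulo $p$}

We call a real-analytic function on the upper half-plane {\it modular of weight} $k\in\frac12\Z$ if it transforms with weight $k$ under some congruence subgroup (with the theta multiplier if $k\notin\Z$) and grows at most exponentially at the cusps. It is {\it weakly holomorphic} if it is also holomorphic. Modularity is preserved by $\tau\mapsto a\tau+b$ for $a,b\in\Q$ with $a>0$. For $G$ of period $1$ it is therefore preserved by
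\[
[G]_{r,Q}:=\frac1Q\sum_{t=0}^{Q-1}e^{-\frac{2\pi irt}Q}G\left(\tau+\tfrac tQ\right),\qquad G|U_d:=\frac1d\sum_{t=0}^{d-1}G\left(\tfrac{\tau+t}d\right).
\]
The first operator keeps the exponents congruent to $r$ modulo $Q$, and the second sends $\sum a(n)q^n$ to $\sum a(dn)q^n$. We use both for formal series over any field as well.

Fix a prime $p$ and a prime ideal $\pp\mid p$ of the ring of algebraic integers. Part (1) below is due to Deligne and Rapoport \cite[VII, Corollaire 3.12]{DR} (see also \cite{Ra}); poles at the cusps are removed by multiplying by a power of $\Delta=\eta^{24}$. Part (2) is due to Sturm \cite{St}.

\begin{proposition}\label{P:DR}
Let $g$ be weakly holomorphic of weight $k\in\Z$ on $\Gamma(N)$, with $\pp$-integral coefficients in $\Q(e^{2\pi i/N})$.
\begin{enumerate}
\item If $p^m\|N$ and $\gamma\in\Gamma_0(p^m)$, then $g|_k\gamma$ also has $\pp$-integral coefficients, and $g\equiv0\pmod\pp$ if and only if $g|_k\gamma\equiv0\pmod\pp$.
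\item If $g$ is holomorphic at the cusps and $g\not\equiv0\pmod\pp$, then the coefficient of $e^{2\pi in\tau}$ is nonzero modulo $\pp$ for some rational $n\le kN^3/12$.
\end{enumerate}
\end{proposition}

Let $g$ have integral weight $k$ on $\Gamma_1(N)$, let $\gcd(Q,N)=1$, and put $g_t(\tau):=g(\frac{\tau+t}Q)$. If $\gamma=\pmat{a&b\\c&d}\in\Gamma(N)$ and $a+ct$ is a unit modulo $Q$, then
\begin{equation}\label{move}
g_t|_k\gamma=g_{t'},\qquad t'\equiv\frac{b+dt}{a+ct}\pmod Q,
\end{equation}
because $\pmat{1&t\\0&Q}\gamma\pmat{1&t'\\0&Q}^{-1}\in\Gamma_1(N)$. In particular $g_t$ is modular on $\Gamma(NQ)$.

Let $\Theta:=q\frac d{dq}$, and let $\Kc$ be the field of elements of $\F_p((q))$ that are algebraic over $\F_p(j)$, where $j$ is the modular invariant. The argument for part (2) of the next lemma comes from the geometric proof of Christol's theorem by Speyer and Bridy \cite{Br}.

\begin{lemma}\label{L:K}
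\begin{enumerate}
\item The field $\Kc$ contains the reduction of every weakly holomorphic form in $\Z((q))$, and it is stable under $q\mapsto q^n$ for $n\in\N$.
\item If $g\in\Kc$, then $\{g|U_p^k:k\ge0\}$ is a finite subset of $\Kc$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $g$ has weight $k$, then $g^{24}/\Delta^{2k}$ is a root of a primitive polynomial over $\Z[j]$, so its reduction lies in $\Kc$. Moreover $\Delta\in\Kc$. Indeed $\Delta^{-1}\equiv j$ for $p\le3$, while for $p\ge5$ we have $\Delta^{1-p}\equiv E_{p-1}^{12}/\Delta^{p-1}$, which is a polynomial in $j$. The last claim follows from $j(n\tau)\in\Kc$.

(2) The field $K:=\F_p(j,\Theta j,g)$ is a function field in one variable, and $dq/q=dj/\Theta j$ is a differential of $K$. Since $j$ is not a $p$-th power in $\F_p((q))$, it is a $p$-basis of both fields. So the Cartier operator of $K$ is the restriction of that of $\F_p((q))$, which sends $g\,dq/q$ to $(g|U_p)\,dq/q$. The Cartier operator creates no poles and does not increase their orders. Finally, only finitely many differentials of $K$ have poles bounded by a given divisor.
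\end{proof}

\subsection{Indefinite theta functions}

For periodic $\rho:\Z\to\Z$, the series $\theta_\rho:=\sum_{a\in\Z}\rho(a)q^{a^2}$ is modular of weight $\frac12$. We need the following consequence of Zwegers' thesis \cite{Zw2}.

\begin{lemma}\label{L:Zw}
Let $\rho,\sigma:\Z\to\Z$ be periodic, with $\sigma(0)=0$ and $\rho(a)\sigma(a)=0$ for all $a$. Put $\phi(b):=\sigma(b)-\sigma(-b)$ and
\[
S_{\rho,\sigma}:=\sum_{a>b>0}\big(\rho(a)\sigma(b)-\rho(-a)\sigma(-b)\big)q^{a^2-b^2}.
\]
Then $S_{\rho,\sigma}-\frac12\theta_\rho R_\phi$ is modular of weight $1$.
\end{lemma}

\begin{proof}
Let $\vartheta$, $\widetilde\mu$, and $E(x)=\sgn(x)(1-\beta(x^2))$ be as in \cite[Chapter 1]{Zw2}. Take $\alpha_1,\alpha_2\in\Q$ with $\alpha_1-\alpha_2\notin\Z$, and put $z_1:=(\alpha_1-\alpha_2)\tau$ and $z_2:=(\alpha_1-\frac12)\tau-\frac12$. Expanding the denominators of the Appell--Lerch sum in geometric series gives
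\[
q^{\frac12\left(\alpha_1-\frac12\right)^2-\frac12\left(\alpha_2-\frac12\right)^2}\vartheta(z_2)\widetilde\mu(z_1,z_2)=\frac12\sum_{\substack{a\in\alpha_1+\Z\\b\in\alpha_2+\Z}}\left(\sgn(a-b)+E\left(b\sqrt{2v}\right)\right)q^{\frac{a^2-b^2}2}.
\]
By \cite[Theorem 1.11]{Zw2}, $\vartheta\widetilde\mu$ transforms as a Jacobi form of weight $1$, so this specialization to torsion points is modular of weight $1$. Let $N$ be a common period of $\rho$ and $\sigma$. Replacing $\tau$ by $2N^2\tau$ and summing over residue classes, we find that
\[
\frac12\sum_{a,b\in\Z}\rho(a)\sigma(b)\left(\sgn(a-b)+E\left(2b\sqrt v\right)\right)q^{a^2-b^2}=S_{\rho,\sigma}-\frac12\theta_\rho R_\phi
\]
is modular.
\end{proof}

We also use the third order mock theta function $\omega(q):=\sum_{n\ge0}q^{2n^2+2n}/(q;q^2)_{n+1}^2$, where $(a;q)_n:=\prod_{i=0}^{n-1}(1-aq^i)$. By \cite{Zw1,GP}, $q^{2/3}\omega(q)$ becomes modular of weight $\frac12$ upon adding a non-holomorphic series whose exponents have the form $-m^2/3$ with $m\in\Z$.

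\subsection{Character sums and the larger sieve}

For an odd prime $\ell$, let $\chi_\ell$ be the Legendre symbol and let $\Nc_\ell:=\{-x^2:x\in\F_\ell\}$. For a finite set $P\subset\Z$, let $\kappa_\ell(P)$ count the pairs $(y,y')\in P^2$ with $y\equiv y'\pmod\ell$. The sum $\sum_x\chi_\ell((x+y)(x+y'))$ equals $\ell-1$ for these pairs and $-1$ for all others. Hence
\begin{equation}\label{second}
\sum_{x\in\F_\ell}\Big(\sum_{y\in P}\chi_\ell(-x-y)\Big)^2\le\ell\,\kappa_\ell(P).
\end{equation}

The next fact underlies the Gleason--Prange theorem on quadratic residue codes \cite[Chapter 16]{MS}.

\begin{lemma}\label{L:Salie}
Let $\zeta\in\overline\F_p$ have odd prime order $\ell$, and let $r\in\F_\ell^\times$. The function $\chi_\ell(t)\zeta^{-r/t}$ on $\F_\ell$, taken to be $0$ at $t=0$, is a linear combination of the functions $\zeta^{st}$ with $\chi_\ell(rs)\ne-1$.
\end{lemma}

\begin{proof}
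The coefficient of $\zeta^{st}$ is the reduction of a Sali\'e sum $\ell^{-1}\sum_{t\ne0}\chi_\ell(t)\zeta^{-r/t-st}$. If $\chi_\ell(rs)=-1$, then $t\mapsto r/(st)$ changes the sign of this sum, so it already vanishes in characteristic $0$.
\end{proof}

Finally we recall Gallagher's larger sieve \cite{Ga}. If a set $\mathcal A$ of integers in $[0,L]$ meets at most $n_\ell$ classes modulo $\ell$, for each prime $\ell$ in a finite set, then
\begin{equation}\label{sieve}
|\mathcal A|\le\frac{\sum_\ell\log\ell}{\sum_\ell\frac{\log\ell}{n_\ell}-\log L},
\end{equation}
provided that the denominator is positive.

\section{Mock theta functions modulo $p$}

We first treat one mock theta function. The theta function by which we multiply has a weight function $\rho$ that is not even, and this is what makes the argument work for $p=2$.

\begin{proposition}\label{P:pure}
If $H$ has type $\phi$ and its reduction lies in $\Kc$, then $\phi\equiv0\pmod p$.
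\end{proposition}

\begin{proof}
Suppose that $\phi\not\equiv0\pmod p$, and fix an odd prime $r\ne p$. The series $H|U_{p^2}$ has type $\phi(pb)$. The series $H-(H|U_p)(p\tau)$ has as its type the restriction of $\phi$ to $p\nmid b$. The series $H(r^2\tau)$ has type $\phi(b/r)$, supported on multiples of $r$. By Lemma \ref{L:K}, these three operations preserve $\Kc$. So we may assume that $\phi$ is supported on integers divisible by $r$ and prime to $p$.

Let $N$ be a period of $\phi$ divisible by $r$. Let $\sigma(b):=\phi(b)$ if the least non-negative residue of $b$ modulo $N$ lies in $(0,\frac N2)$, and $\sigma(b):=0$ otherwise. Let $\rho$ be the indicator function of $1+r\Z$. By Lemma \ref{L:Zw}, $S_{\rho,\sigma}-\theta_\rho H$ is weakly holomorphic. Hence $S_{\rho,\sigma}=:\sum s(n)q^n$ reduces into $\Kc$. By Lemma \ref{L:K} (2) there are $k_0,k_1\in\N$ such that
\begin{equation}\label{periodic}
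s\left(np^{k_1}\right)\equiv s(n)\pmod p\qquad\text{whenever }p^{k_0}\mid n.
\end{equation}
We may assume that $k_0\ge\nu_p(2N)+3$ and that $p^{k_1}\equiv1$ modulo the prime-to-$p$ part of $2N$.

Define $w(a-b,a+b):=\rho(a)\sigma(b)-\rho(-a)\sigma(-b)$, and $w(d,e):=0$ if $d\not\equiv e\pmod2$. Then $w$ has period $2N$ in each variable, and $s(n)$ is the sum of $w(d,e)$ over $de=n$ with $0<d<e$. Let $\epsilon:=\nu_p(2)$. If $w(d,e)\ne0$, then $\nu_p(e-d)=\epsilon$. If also $p^{k_0}\mid de$, then exactly one of $d,e$ has valuation $\epsilon$. So for $p^{k_0}\mid n$ we have
\[
s(n)=\sum_{\substack{xy=n\\\nu_p(x)=\epsilon}}w(x,y)+T(n),\qquad T(n):=\sum_{\substack{xy=n,\ x>y\\\nu_p(x)=\epsilon}}\delta(x,y),
\]
where $x,y>0$ and $\delta(x,y):=w(y,x)-w(x,y)$. Note that
\[
\delta(a+b,a-b)=(\rho(a)+\rho(-a))\phi(b).
\]
The first sum in $s(n)$ does not change under $n\mapsto np^{k_1}$, and $T(np^{ik_1})=0$ for large $i$. Thus \eqref{periodic} gives $T(n)\equiv0\pmod p$ whenever $p^{k_0}\mid n$.

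Choose $b>0$ with $p\nmid\phi(b)$, and $a>b$ with $a\equiv1\pmod r$ and $a\equiv b\pmod{p^{k_0}}$. Put $x_0:=a+b$, $y_0:=a-b$, and $n_0:=x_0y_0$. Then $\nu_p(x_0)=\epsilon$ and $\delta(x_0,y_0)=\phi(b)$. For distinct primes $\ell,\ell'>n_0$ congruent to $1$ modulo $2N$, with $t:=\ell/\ell'$, we have
\[
T(n_0\ell\ell')=\sum_{\substack{xy=n_0\\\nu_p(x)=\epsilon}}\delta(x,y)\left(1+\mathbf 1_{t>y/x}+\mathbf 1_{t<x/y}\right).
\]
The numbers $y/x$ are distinct and have positive $p$-adic valuation, while the numbers $x/y$ have negative valuation. So the right-hand side jumps by exactly $\phi(b)$ as $t$ passes $y_0/x_0$. By the prime number theorem for progressions, the ratios $\ell/\ell'$ are dense in $(0,\infty)$. Hence $p\mid\phi(b)$, a contradiction.
\end{proof}

\section{Sparse solutions of modular linear equations}

Fix $\bm c=(c_1,\dots,c_J)\in\Oc^J$ with entries linearly independent modulo $p$. Fix a multiple $N$ of $4p$ such that the $c_i$ are invariant under $\Gamma_1(N)$. Constants in this section may depend on $\bm c$, $p$, and $N$.

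A {\it solution} is a vector $\bm h\in\F_p((q))^J$ with $\bm c\cdot\bm h=0$. Its {\it support} $\supp\bm h$ is the set of exponents with nonzero coefficient, and its {\it order} is the least of these. Multiplying $\bm c$ by a power of $\Delta$ does not change the solutions. So in this section we take the $c_i$ to be holomorphic forms of a common weight $k$.

For $Q$ prime to $N$, call $\Xi\subset\Z/Q\Z$ {\it free} if no nonzero solution has its support in $\Xi$ modulo $Q$. Translates of free sets are free.

We translate this notion into linear algebra. Let $\zeta\in\overline\F_p$ be the reduction of $e^{2\pi i/Q}$. To a family $(\bm x_r)_{r\in\Z/Q\Z}$ in $\overline\F_p((q))^J$ attach
\begin{equation}\label{dict}
\bm x(t):=\sum_r\zeta^{rt}\bm x_r,\qquad \bm h_b:=\sum_r[\bm x_r]_{r-b,Q}\qquad(t,b\in\Z/Q\Z).
\end{equation}
Each of the three families determines the others. For a prime $\ell\mid Q$, an {\it $\ell$-line} is a coset of $\frac Q\ell\Z/Q\Z$. Fourier inversion and separation of exponents modulo $Q$ give the following.
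\begin{enumerate}[label=(\alph*)]
\item We have $\bm c(\zeta^tq)\cdot\bm x(t)=0$ for all $t$ if and only if $\bm c\cdot\bm h_b=0$ for all $b$. Indeed, both say that $\sum_r[\bm c]_{s-r,Q}\cdot\bm x_r=0$ for all $s$.
\item We have $\bm x_r=0$ for all $r\notin\Xi$ if and only if $b+\supp\bm h_b\subset\Xi$ for all $b$.
\item We have $\bm x(t)=0$ for all $t$ divisible by $\ell$ if and only if the $\bm h_b$ sum to zero on each $\ell$-line.
\end{enumerate}
The conditions on the $\bm h_b$ are defined over $\F_p$, so a nonzero family over $\overline\F_p$ satisfying them yields one over $\F_p$. In particular, $\Xi$ is free if and only if the matrix
\[
M_\Xi:=\left(\zeta^{rt}c_i\left(\zeta^tq\right)\right),
\]
with rows $t\in\Z/Q\Z$ and columns $(r,i)\in\Xi\times\{1,\dots,J\}$, has independent columns.

If $q$ is read as $e^{2\pi i\tau/Q}$, the entries of $M_\Xi$ are reductions of forms of weight $k$ on $\Gamma(NQ)$. Applying Proposition \ref{P:DR} (1) to minors gives one more fact.
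\begin{enumerate}[label=(\alph*),start=4]
\item Let $\gamma\in\Gamma(N)$, and take a set of rows $t$ for which $t'$ in \eqref{move} is defined. The rank of this submatrix does not change if each $c_i(\zeta^tq)$ is replaced by $c_i(\zeta^{t'}q)$.
\end{enumerate}

\begin{lemma}\label{L:free}
Let $\Xi\subset\Z/Q\Z$ be free.
\begin{enumerate}
\item For every unit $u$, the set $u^2\Xi$ is free.
\item Every solution of order $0$ has an exponent $y\le C_1|\Xi|Q^4$ whose class is not in $\Xi$. Here $C_1$ is a constant.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use (d) with $\gamma\equiv\pmat{u&0\\0&u^{-1}}\pmod Q$, so that $t'=u^{-2}t$, and relabel the rows.

For (2), take a nonzero maximal minor of $M_\Xi$. It has weight $kJ|\Xi|$, so by Proposition \ref{P:DR} (2) its order in $q$ is some $Y\le C_1|\Xi|Q^4$. Suppose that all exponents of $\bm h$ up to $Y$ lie in $\Xi$. Then $M_\Xi$ annihilates the vector $([\bm h]_{r,Q})_{r\in\Xi}$ modulo $q^{Y+1}$. By Cramer's rule, this vector is divisible by $q$. This is false, since $\bm h$ has order $0$.
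\end{proof}

The next lemma is a quantitative form of Voloch's theorem \cite{Vo} that $q$ is transcendental over $\F_p(j)$.

\begin{lemma}\label{L:dense}
There is a constant $C_2$ such that, for every $s\in\N$, each solution of order $0$ has at least $s$ exponents in $[0,C_2s^9]$.
\end{lemma}

\begin{proof}
Choose $y_0\ge1$ such that the $c_i$ are independent modulo $(p,q^{y_0+1})$. Then every nonzero solution has two exponents whose difference lies in $[1,y_0]$. Take a prime $\ell>N+2y_0s^2$ with $\ell\ll s^2$. If $\Xi\subset\F_\ell$ is not free, then neither is any $u^2\Xi$. So each nonzero square has the form $y/(x-x')$ with $1\le y\le y_0$ and $x,x'\in\Xi$, and hence $\frac{\ell-1}2\le y_0|\Xi|^2$. Thus every set of fewer than $s$ classes is free.

If a solution of order $0$ had fewer than $s$ exponents in $[0,C_1s\ell^4]$, their classes would form a free set, contrary to Lemma \ref{L:free} (2).
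\end{proof}

For the rest of the section, $z$ is large and
\[
m:=\left\lfloor z^{3/4}\right\rfloor,\qquad L:=\left\lfloor z^{6m}\right\rfloor.
\]
We show that a support cannot lie in two translates of $\Nc_\ell$ for many $\ell$.

\begin{lemma}\label{L:two}
Let $\Mc$ be a set of $m$ primes in $[\frac z2,z]$, and for $\ell\in\Mc$ let $n_\ell\ne n_\ell'$ in $\F_\ell$. Let $\bm h$ be a solution of order $0$ with $n_\ell+\supp\bm h\subset\Nc_\ell$ for all $\ell\in\Mc$. If $z$ exceeds a constant, then $\bm h$ has an exponent $y\le L$ such that $n_\ell'+y\notin\Nc_\ell$ for at least $\frac m8$ primes $\ell\in\Mc$.
\end{lemma}

\begin{proof}
Let $Q:=\prod_{\ell\in\Mc}\ell$. For a unit $b$ modulo $Q$, let $\Xi(b)$ be the set of $x\in\Z/Q\Z$ such that $x\in\Nc_\ell$ for all $\ell\in\Mc$ and $x+b\notin\Nc_\ell$ for fewer than $\frac m8$ of them. It suffices to show that $\Xi(b)$ is free. For then we take $b\equiv n'_\ell-n_\ell\pmod\ell$ and apply Lemma \ref{L:free} (2) to a translate of $\Xi(b)$.

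Suppose that $\Xi(b)$ is not free. Then no $u^2\Xi(b)=\Xi(u^2b)$ is free. Put $s:=\lfloor z^{2/3}\rfloor$. By Lemma \ref{L:dense}, for each unit $u$ there are a set $P$ of $s$ integers in $[0,C_2z^6]$ and an integer $n$ with
\begin{equation}\label{pattern}
n+P\subset\Xi\left(u^2b\right).
\end{equation}
There are at most $z^{7s}$ such sets $P$. We fix one, and bound the proportion of $u$ for which \eqref{pattern} holds with some $n$.

A nonzero difference of elements of $P$ has at most six prime factors in $\Mc$. So $\sum_{\ell\in\Mc}\kappa_\ell(P)\le ms+6s^2\le2ms$. Call $\ell$ good if $\kappa_\ell(P)\le8s$; at most $\frac m4$ primes in $\Mc$ are not good. For good $\ell$, let $D_\ell$ be the set of $x\in\F_\ell$ with $x+y\in\Nc_\ell$ for at least $\frac{3s}4$ of the $y\in P$. Each class modulo $\ell$ contains at most $\sqrt{8s}$ elements of $P$, so for $x\in D_\ell$
\[
\sum_{y\in P}\chi_\ell(-x-y)\ge\frac s2-\sqrt{8s}\ge\frac s4.
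\]
By \eqref{second}, $|D_\ell|\le128\ell/s\ll z^{1/3}$.

Assume \eqref{pattern}. Fewer than $\frac{sm}8$ pairs $(y,\ell)\in P\times\Mc$ have $n+u^2b+y\notin\Nc_\ell$, so fewer than $\frac m2$ primes occur in more than $\frac s4$ such pairs. Hence for at least $\frac m4$ good primes both $n$ and $n+u^2b$ lie in $D_\ell$, and so $u^2b\in D_\ell-D_\ell$. For a uniformly random unit $u$, the events $u^2b\in D_\ell-D_\ell$ are independent and have probability $O(z^{-1/3})$. The required proportion is therefore at most
\[
2^m\left(O\left(z^{-\frac13}\right)\right)^{\frac m4}\le z^{-\frac m{13}}.
\]
Summing over $P$ gives $1\le z^{7s-m/13}$, which is false for large $z$.
\end{proof}

Let $\Pc$ be the set of primes $\ell\equiv-1\pmod N$. The main result of this section says that a solution supported on negatives of squares must have an exponent divisible by one of a fixed finite set of primes.

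\begin{proposition}\label{P:units}
For large $z$, let $\Lc:=\Pc\cap[\frac z2,z]$, and let $Q$ be the product of the primes in $\Pc\cap[\frac z2,L]$. Then the following set is free:
\[
\Xi:=\{x\in\Z/Q\Z: x\in\Nc_\ell\text{ for all }\ell\mid Q,\ \ \ell\nmid x\text{ for all }\ell\in\Lc\}.
\]
\end{proposition}

\begin{proof}
Suppose not. We construct more independent solutions than the larger sieve allows.

{\it Step 1: a family of solutions.} Let $T$ be the set of $t\in\Z/Q\Z$ not divisible by any $\ell\in\Lc$. Choose $\gamma\in\Gamma(N)$ congruent to $\pmat{0&-1\\1&0}$ modulo the primes of $\Lc$, and to the identity modulo the other prime factors of $Q$. Then $t\mapsto t'$ is an involution of $T$, with $t'\equiv-1/t$ at the former primes and $t'\equiv t$ at the latter. The columns of $M_\Xi$ are dependent. So by (d) there is a nonzero family $(\bm y_r)_{r\in\Xi}$ such that $\bm y(t):=\sum_r\zeta^{rt}\bm y_r$ satisfies
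\[
\bm c\left(\zeta^tq\right)\cdot\bm y(t')=0\qquad(t\in T).
\]
For $\ell\in\Lc$, the function $\bm y$ sums to zero on each $\ell$-line, because $\ell\nmid r$. Hence it cannot vanish on all of $T$.

Put $\bm x(t):=\bm y(t')\prod_{\ell\in\Lc}\chi_\ell(t)$ for $t\in T$, and $\bm x(t):=0$ otherwise. By Lemma \ref{L:Salie}, applied at each $\ell\in\Lc$, we have $\bm x_r=0$ unless $r\in\Nc_\ell$ for all $\ell\mid Q$. By (a)--(c), there are solutions $\bm h_b$, not all zero, such that
\begin{equation}\label{family}
b+\supp\bm h_b\subset\Nc_\ell\quad(\ell\mid Q),\qquad \sum_{b\in\Lambda}\bm h_b=0\quad(\Lambda\text{ an $\ell$-line},\ \ell\in\Lc).
\end{equation}
Keep only those $b$ with prescribed residues modulo the primes $\ell>z$, chosen so that some $\bm h_b$ is nonzero. After multiplying by a power of $q$ and shifting $b$, the least order of these $\bm h_b$ is $0$. Let $\mathcal B$ be the set of $b$ for which $\bm h_b$ has order $0$. By \eqref{family}, for $\ell\in\Lc$, an $\ell$-line which meets $\mathcal B$ meets it at least twice.

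{\it Step 2: a lower bound for its span.} Fix $b_0\in\mathcal B$. Changing one residue at a time, we find for each $m$-element subset $\Mc\subset\Lc$ an element $b(\Mc)\in\mathcal B$ which differs from $b_0$ exactly at the primes of $\Mc$. By Lemma \ref{L:two}, there are an exponent $y(\Mc)\le L$ of $\bm h_{b(\Mc)}$ and a subset $\Mc^*\subset\Mc$ with $|\Mc^*|\ge\frac m8$ such that $b_0+y(\Mc)\notin\Nc_\ell$ for $\ell\in\Mc^*$.

By \eqref{family}, $y(\Mc)$ can be an exponent of $\bm h_{b(\Mc')}$ only if $\Mc^*\subset\Mc'$. Since $|\Lc|\gg z/\log z$, the proportion of such $\Mc'$ is at most
\[
\left(\frac m{|\Lc|}\right)^{\frac m8}\le z^{-\frac m{40}}\le L^{-\frac1{240}}.
\]
For each $\Mc$, choose a coordinate of the coefficient of $q^{y(\Mc)}$ which is nonzero for $\bm h_{b(\Mc)}$, and regard it as a linear functional $\lambda_\Mc$. The matrix $(\lambda_\Mc(\bm h_{b(\Mc')}))_{\Mc',\Mc}$ has no zero row, and in each column the proportion of nonzero entries is at most $L^{-1/240}$. The supports of a maximal independent set of columns cover all rows, so the rank is at least $L^{1/240}$.

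Let $V$ be the $\F_p$-span of the $\bm h_{b(\Mc)}$. We have shown that $V$ has dimension at least $L^{1/240}$ modulo $q^{L+1}$. So at least $L^{1/240}/J$ integers in $[0,L]$ are orders of elements of $V$.

{\it Step 3: an upper bound.} Put $s:=2400N$. By Lemma \ref{L:dense}, an element of $V$ of order $y$ has $y+P$ in its support, for some set $P$ of $s$ integers in $[0,C_2s^9]$. There are $O(1)$ such sets. So a single $P$ serves a set $\mathcal A\subset[0,L]$ of orders with $|\mathcal A|\gg L^{1/240}$.

For $y\in\mathcal A$ and $\ell\in\Pc\cap(z,L]$ we have $b_0+y+P\subset\Nc_\ell$. By \eqref{second}, $\mathcal A$ meets at most $s\ell/(s-1)^2\le4\ell/s$ classes modulo $\ell$. Apply \eqref{sieve} with the primes of $\Pc\cap(z,L^{1/300}]$. Since $\log z=o(\log L)$, Mertens' theorem for progressions gives
\[
\frac s4\sum_\ell\frac{\log\ell}\ell\ge(2+o(1))\log L.
\]
Hence $|\mathcal A|\ll L^{1/300}$, a contradiction for large $z$.
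\end{proof}

\section{Proof of Theorem \ref{T:indep}}

We keep the notation of Section 4, with $N$ now also a period of every $\phi_i$. In this section $Q$ ranges over positive integers whose prime factors lie in $\Pc$. For a set $\Lc$ of prime factors of $Q$, let $\Ec_\Lc(Q)$ be the set of $\bm h\in\F_p((q))^J$ such that:
\begin{enumerate}[label=(\roman*)]
\item every exponent of $\bm h$ is the negative of a square modulo $Q^2$ and has no prime factor in $\Lc$;
\item $\bm h|U_{d^2}$ is a solution for every $d\mid Q$.
\end{enumerate}
This is a finite-dimensional vector space over $\F_p((q^{Q^2}))$, and $\Ec_\Lc(Q')\subset\Ec_\Lc(Q)$ if $Q\mid Q'$.

\begin{proposition}\label{P:zero}
There is a $Q$ with $\Ec_\emptyset(Q)=0$.
\end{proposition}

\begin{proof}
Call a finite set $\Lc\subset\Pc$ admissible if $\Ec_\Lc(Q)\ne0$ for all $Q$ divisible by its elements. Suppose that $\emptyset$ is admissible. By Proposition \ref{P:units}, some finite set is not. So there are an admissible $\Lc$, a prime $\ell\in\Pc\setminus\Lc$, and a $Q_0$ with $\Ec_{\Lc\cup\{\ell\}}(Q_0)=0$.

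Let $Q_0\mid Q$. The operator $U_{\ell^2}$ maps $\Ec_\Lc(Q\ell)$ to $\Ec_\Lc(Q)$, and it is semilinear with respect to an isomorphism of the two scalar fields. It is injective. Indeed, an exponent divisible by $\ell$ is divisible by $\ell^2$ by (i), so the kernel lies in $\Ec_{\Lc\cup\{\ell\}}(Q_0)$. Hence
\begin{equation}\label{bounded}
\dim\Ec_\Lc\left(Q_0\ell^i\right)\le e:=\dim\Ec_\Lc(Q_0)\qquad(i\ge0).
\end{equation}

Let $Z$ be the set of pairs $(\xi,\bm h)\in\prod_{\lambda\in\Pc}\Z_\lambda\times\F_p[[q]]^J$ such that $\bm h$ has order $0$ and $q^n\bm h\in\Ec_\Lc(Q)$ whenever $Q_0\mid Q$ and $n\equiv\xi\pmod{Q^2}$. For each $Q$ this is a closed condition which can be satisfied, and the conditions are nested under divisibility. By compactness, $Z\ne\emptyset$.

Only finitely many $\bm h$ occur in $Z$. To see this, note that series whose orders differ modulo $Q^2$ are independent over $\F_p((q^{Q^2}))$. So by \eqref{bounded}, the pair $(\xi\bmod Q_0^2,\xi_\ell)$ takes at most $e$ values on $Z$. Also, finitely many power series that are independent over $\F_p$ remain independent over $\F_p((q^{Q^2}))$ for large $Q$. So by \eqref{bounded} again, the $\bm h$ belonging to one such value span an $\F_p$-space of dimension at most $e$.

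Let $(\xi,\bm h)\in Z$, with $\bm h=\sum_y\bm a(y)q^y$. By the injectivity above, $\bm h$ has an exponent $y$ with $\ell^2\mid\xi_\ell+y$. For the least such $y$,
\[
\Big(\frac{\xi+y}{\ell^2},\ \sum_{i\ge0}\bm a\left(y+\ell^2i\right)q^i\Big)\in Z.
\]
On iterating this map, some $\bm h$ recurs. Thus there are $(\xi,\bm h)\in Z$, a power $g>1$ of $\ell^2$, and an integer $Y\ge0$ such that $\bm a(Y+gi)=\bm a(i)$ for all $i\ge0$. Put $\alpha:=Y/(g-1)$ and $\mathcal Y:=\alpha+\supp\bm h$. Then $g\mathcal Y\subset\mathcal Y$. By Lemma \ref{L:dense}, $\mathcal Y$ contains a positive number, say $n_1/(g-1)$ with $n_1\in\N$.

Let $\lambda$ be any prime with $\lambda\equiv-1\pmod{Nn_1g(g-1)}$, and put $b:=\xi_\lambda-\alpha\in\F_\lambda$. Then $b+\mathcal Y\subset\Nc_\lambda$. By quadratic reciprocity $n_1/(g-1)$ is a nonzero square modulo $\lambda$, while $-1$ is not a square. Hence $b\ne0$. Since $g\mathcal Y\subset\mathcal Y$ and $g$ is a square, we also have $b/g+\mathcal Y\subset\Nc_\lambda$, and $b/g\ne b$. So $\supp\bm h$ lies in two different translates of $\Nc_\lambda$, for every prime $\lambda$ in a progression. For large $z$ there are $m$ such primes in $[\frac z2,z]$, which contradicts Lemma \ref{L:two}.
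\end{proof}

\begin{proof}[Proof of Theorem \ref{T:indep}]
Take $Q$ from Proposition \ref{P:zero}. Below, $r$ runs over the negatives of squares modulo $Q^2$. Put $\bm H:=(H_1,\dots,H_J)$, $\bm x_r:=[\bm H]_{r,Q^2}$, and $\bm H^*:=\sum_r\bm x_r$. Then $\bm H-\bm H^*$ has type $0$, so it is weakly holomorphic.

If $d\mid Q$, then $d\equiv\pm1\pmod N$. So $\phi_i(db)=\pm\phi_i(b)$, and $\bm H|U_{d^2}\mp\bm H$ is weakly holomorphic. By hypothesis, then, $\bm c\cdot(\bm H^*|U_{d^2})$ is congruent to a weakly holomorphic form. Replace $q$ by $q^{d^2}$ and separate exponents modulo $Q^2$. By Lemma \ref{L:K} (1), after reduction modulo $p$,
\begin{equation}\label{system}
\sum_{r:\ d^2\mid r}\left[\bm c\left(q^{d^2}\right)\right]_{s-r,Q^2}\cdot\bm x_r\in\Kc\qquad\left(d\mid Q,\ s\in\Z/Q^2\Z\right).
\end{equation}

This is a linear system for the $\bm x_r$ with coefficients in $\Kc$. If $(\bm x'_r)$ solves the homogeneous system, then, as in \eqref{dict}, each series $q^b\sum_r[\bm x_r']_{r-b,Q^2}$ lies in $\Ec_\emptyset(Q)=0$. So all $\bm x_r'$ vanish, and \eqref{system} has full column rank. By Cramer's rule the $\bm x_r$ reduce into $\Kc^J$, and hence so does $\bm H$. Proposition \ref{P:pure} completes the proof.
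\end{proof}

\section{The coefficients of $(-q;q^2)_\infty^2$}

Define $a(k)$ by
\begin{equation}\label{defa}
\sum_{k\ge0}a(k)q^k:=\left(-q;q^2\right)_\infty^2=\frac1{(q^2;q^2)_\infty}\sum_{n\in\Z}q^{n^2}.
\end{equation}
Then $a(k)$ is even for odd $k$, and
\begin{equation}\label{values}
a(0),\dots,a(11)=1,\,2,\,1,\,2,\,4,\,4,\,5,\,6,\,9,\,12,\,13,\,16.
\end{equation}
Moreover
\[
f(\tau):=\sum_{k\ge0}a(k)q^{12k-1}=\frac{\eta(24\tau)^4}{\eta(12\tau)^2\eta(48\tau)^2}\in\Oc.
\]

\begin{proposition}\label{P:factor}
Let $6\mid A$, and let $\mathcal S$ be the set of $k\ge0$ such that $k\equiv B+i^2+i\pmod A$ for some $i\in\Z$.
\begin{enumerate}
\item If $B$ is odd, then $a(k)\equiv2\pmod4$ for some $k\in\mathcal S$.
\item If $B$ is even, then $a(k)$ is odd for some $k\in\mathcal S$.
\item If $p$ is an odd prime, then $p\nmid a(k)$ for some $k\in\mathcal S$.
\end{enumerate}
\end{proposition}

Part (3) needs a lemma. It rests on a known property of the permutation module of $\mathrm{SL}_2(\F_\ell)$ on the projective line (see \cite{Mo}), for which we include a proof.

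\begin{lemma}\label{L:class}
Let $p$ be odd, and let $g\in\Oc$ be non-constant modulo $p$ and invariant under $\Gamma_1(N)$, where $p\mid N$. If $\ell\ge5$ is a prime with $\ell\nmid Ns$, then $[g]_{s,\ell}\not\equiv0\pmod p$.
\end{lemma}

\begin{proof}
Take $Q=\ell$ in \eqref{move}. The group $\Gamma(N)$ permutes the $g_t$ together with one further function $g_\infty(\tau)=(g|\delta)(\ell\tau)$, where $\delta\in\Gamma_0(N)$. It does so through the action of $\mathrm{SL}_2(\F_\ell)$ on $\F_\ell\cup\{\infty\}$. Let $\Rc$ be the space of $\overline\F_p$-valued functions $b$ on this set with $\sum_tb(t)g_t\equiv0\pmod\pp$. By Proposition \ref{P:DR} (1), $\Rc$ is stable under $\mathrm{SL}_2(\F_\ell)$.

Let $e_r(t):=\zeta^{rt}$, with $e_r(\infty):=0$, and let $\Sigma:=\{r\ne0:e_r\in\Rc\}$. This set is stable under multiplication by nonzero squares. Suppose that $[g]_{s,\ell}\equiv0$, so that $-s\in\Sigma$.

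Assume first that $\Sigma$ is a single square class. Let $C$ be the span of $1$ and the $e_r$, $r\in\Sigma$, as functions on $\F_\ell$. Decomposing $\Rc$ under translations shows that its elements restrict into $C$. By Lemma \ref{L:Salie} and a dimension count, the functions $\chi_\ell(t)e_r(-1/t)$ with $r\in\Sigma$ span $\{b\in C:b(0)=0\}$. Since $e_r(-1/t)\in\Rc$, multiplication by $\chi_\ell$ maps this subspace into $C$. By translation, $\chi_\ell(t-x)b(t)\in C$ whenever $b\in C$ and $b(x)=0$.

Take a nonzero $b\in C$ with smallest support $S$. Then $2\le|S|\le\frac{\ell+1}2$, as $C$ is translation invariant of dimension $\frac{\ell+1}2$. By minimality, and since $p$ is odd, $\chi_\ell(t-x)$ is constant on $S$ for each $x\notin S$. For distinct $t_1,t_2\in S$ there are $\frac{\ell-1}2$ values of $x$ with $\chi_\ell((t_1-x)(t_2-x))=-1$. They must all lie in $S\setminus\{t_1,t_2\}$, which is impossible.

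So $\Sigma=\F_\ell^\times$. Then $g_0\equiv g_1$, and by double transitivity $g_0\equiv g_\infty$. That is, $g(\tau)\equiv(g|\delta)(\ell^2\tau)$. We may choose $\delta\in\Gamma_0(N\ell^2)$ within its coset of $\Gamma_1(N)$. Proposition \ref{P:DR} (1) then gives $(g|\delta^i)(\tau)\equiv(g|\delta^{i+1})(\ell^2\tau)$ for all $i$. Hence $g(\tau)\equiv g(\ell^{2i}\tau)$ for some $i\ge1$, so $g$ is constant modulo $p$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:factor}]
Let $R$ be the product of the primes $\ell\ge5$ dividing $A$. Choose $k_0\equiv B\pmod6$ such that, modulo each $\ell\mid R$, the number $4(k_0-B)+1$ is a nonzero square and $12k_0-1$ is nonzero. This is possible because there are at least two nonzero squares. By Hensel's lemma, $\mathcal S$ contains every $k\ge0$ with $k\equiv k_0\pmod{6R}$.

(1) By \eqref{defa} and the identities of Euler, Gauss, and Jacobi,
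\[
\sum_{k\text{ odd}}\frac{a(k)}2q^{12k-1}\equiv\eta(24\tau)^{11}\equiv\eta(24\tau)^3\eta(192\tau)\equiv\sum_{\substack{x,y>0\text{ odd}\\3\nmid y}}q^{3x^2+8y^2}\pmod2.
\]
The number $12k_0-1$ is $11$ modulo $24$ and prime to $R$. So there are odd $x_0,y_0$ with $3x_0^2+8y_0^2\equiv12k_0-1\pmod{72R}$, and necessarily $3\nmid y_0$. Every ray class of $\Q(\sqrt{-6})$ contains prime ideals of degree one, so $3x^2+8y^2$ is prime for some $(x,y)\equiv(x_0,y_0)\pmod{72R}$. A prime has at most one such representation with $x,y>0$. This proves (1).

(2) By \eqref{defa}, $a(2n)$ has the same parity as the number of partitions of $n$. Radu \cite{Ra} proved that this number is odd for some $n$ in every progression.

(3) Let $g:=\sum_{k\equiv k_0\,(\mathrm{mod}\,6)}a(k)q^{12k-1}$, whose level divides a power of $6$. By \eqref{values}, $g\not\equiv0\pmod p$. We claim that if $p\ge5$, then $[g]_{s,p}\not\equiv0\pmod p$ for all $s$ prime to $p$. Granting this, we first impose $k\equiv k_0\pmod p$ if $p\mid R$. We then impose $k\equiv k_0\pmod\ell$ for the other primes $\ell\mid R$, one at a time. Each step multiplies the level by at most $\ell^2$, and none of the series has a constant term. So by Lemma \ref{L:class} they remain nonzero modulo $p$, which gives (3).

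For the claim it suffices to show that $\Theta g,\dots,\Theta^{p-1}g$ are independent modulo $p$, since they lie in the span of the $p-1$ series $[g]_{s,p}$. We use the filtration $w$, as do Kiming and Olsson \cite{KO}. Recall from \cite[\S4]{Gr} that nonzero forms of distinct filtrations are independent, and that $w(\Theta G)=w(G)+p+1$ if $p\nmid w(G)$. Recall also that $w(G)$ is less than the weight of $G$ exactly when $G$ is divisible by the Hasse invariant, which has weight $p-1$ and simple zeros.

First, $\Theta g\not\equiv0$. Indeed, \eqref{values} shows that for each $0\le k\le5$, the numbers $(12k-1)a(k)$ and $(12k+71)a(k+6)$ have no common prime factor $p\ge5$.

Next, $g$ is a linear combination of the $f(\tau+\frac t{72})$. The function $\eta(24\tau)f$ is a theta series, and $\Theta f/f$ is an Eisenstein series of weight $2$. The eta-quotient $P:=\eta(72\tau)^4/\eta(216\tau)$ is a constant multiple of $\prod_{t=0}^2\eta(24\tau+\frac t3)$. So $(P\,\Theta g)^2$ is a holomorphic form of weight $7<2(p-1)$, nonzero modulo $p$. It is not divisible by the square of the Hasse invariant, so $\Theta g$ is not divisible by the Hasse invariant.

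Choose $n$ such that $\Delta^{pn}g$ is holomorphic at the cusps. Then $w(\Delta^{pn}\Theta g)=12pn+2$. Since $\Theta$ commutes with multiplication by $\Delta^{pn}$ modulo $p$, induction gives
\[
w\left(\Delta^{pn}\Theta^ig\right)=12pn+2+(i-1)(p+1)\qquad(1\le i\le p-1).
\]
These values are distinct, and the claim follows.
\end{proof}

\section{Congruences for $\ou^*(n)$ and the proofs of Theorems \ref{T:main} and \ref{T:list}}

We start from the second formula of \cite[Theorem 1.2]{BL}, with the rank variable equal to $1$. Its first Lambert series is Watson's expression for $q\omega(-q)$, and its second is symmetric under $n\mapsto-n-1$. So it reads
\begin{equation}\label{gf}
\sum_{n\ge1}\ou^*(n)q^n=-q\omega(-q)+\frac{2\Lambda(q)}{(q^2;q^2)_\infty},\qquad \Lambda(q):=\sum_{n\ge1}\frac{q^{n^2}}{1+q^{2n-1}}.
\end{equation}
Expanding the denominators gives
\[
q^{-1}\Lambda\left(q^4\right)=\sum_{\substack{a>b>0\\a\text{ even}}}\left(\frac{-4}b\right)q^{a^2-b^2}=S_{\rho,\sigma},
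\]
where $\rho$ and $\sigma$ are the indicator functions of $2\Z$ and $1+4\Z$. The function $\theta_\rho=\sum_nq^{4n^2}$ has no zeros in the upper half-plane. So by Lemma \ref{L:Zw}, $S_{\rho,\sigma}/\theta_\rho$ has type $(\frac{-4}\cdot)$. Put $H(\tau):=(S_{\rho,\sigma}/\theta_\rho)(9\tau)$. Its type is $\pm1$ on odd multiples of $3$ and $0$ elsewhere. By \eqref{defa} and \eqref{gf},
\begin{equation}\label{split}
F:=\sum_{n\ge1}\ou^*(n)q^{36n-12}=-q^{24}\omega\left(-q^{36}\right)+2f(3\tau)H(\tau).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:main}]
We may pass to a subprogression. So assume that $6\mid A$ and, using a new prime factor of $A$, that $1-3B$ is not a square modulo $3A$. We may also assume that we are in one of the following cases, in each of which $pe\mid M$:
\[
B\text{ odd},\ p=2,\ e=4;\qquad B\text{ even},\ p=2,\ e=2;\qquad p\text{ odd},\ e=1.
\]
All of these assumptions are inherited by subprogressions.

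For $k$ modulo $A$, put $H_k:=[H]_{36(B-k)-9,\,36A}$. The congruence $-9(2i+1)^2\equiv36(B-k)-9\pmod{36A}$ is equivalent to
\begin{equation}\label{shadow}
k\equiv B+i^2+i\pmod A.
\end{equation}
If \eqref{shadow} is soluble, then the type of $H_k$ takes the value $\pm1$. Otherwise $H_k$ is weakly holomorphic, and this happens in particular if $k\not\equiv B\pmod2$. The non-holomorphic part attached to the first term of \eqref{split} has exponents $-12m^2$, none of which is $36B-12$ modulo $36A$. Therefore
\begin{equation}\label{sieved}
[F]_{36B-12,\,36A}=g+e\sum_{\substack{k\ (\mathrm{mod}\ A)\\k\equiv B\ (\mathrm{mod}\ 2)}}c_kH_k,\qquad c_k:=\frac2e\sum_{k'\equiv k\ (\mathrm{mod}\ A)}a(k')q^{36k'-3},
\end{equation}
where $g\in\Z((q))$ is weakly holomorphic of weight $\frac12$. We have $c_k\in\Oc$, since $a(k')$ is even for odd $k'$.

Suppose that $pe\mid\ou^*(n)$ for all $n\equiv B\pmod A$. Then $g/e\in\Z((q))$ and $\sum c_kH_k\equiv-g/e\pmod p$. Those $c_k$ which are nonzero modulo $p$ have disjoint supports, so they are linearly independent modulo $p$. By Proposition \ref{P:factor}, one of these $k$ satisfies \eqref{shadow}. This contradicts Theorem \ref{T:indep}. So there is no subprogression on which $\ou^*(n)$ is always divisible by $pe$.

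It remains to count. Let $p^d$ be the largest power of $p$ which divides $\ou^*(n)$ throughout some subprogression, and pass to that subprogression. Then $p^d\mid e$. Let $G$ be the series \eqref{sieved} divided by $p^d$. For squarefree $Q$ prime to $A$, put $G_s:=[G]_{s,Q}$. Each $G_s$ corresponds to a subprogression, so $G_s\not\equiv0\pmod p$ by the choice of $d$.

The series $[H_k]_{t,Q}$ is weakly holomorphic unless $-t$ is a square modulo $Q$. Weakly holomorphic forms of weight $\frac12$ in $\Z((q))$ lie in $\Oc\,\eta(24\tau)$. So the $Q$ series $G_s$ lie in an $\Oc$-module with at most
\[
1+A\prod_{\ell\mid Q}\frac{\ell+1}2
\]
generators. Fix $Q$ for which this number is less than $Q$. The reduction of $\Oc$ is a domain, so $\sum_sb_sG_s\equiv0\pmod p$ for some $b_s\in\Oc$, not all zero modulo $p$.

Choose among the $b_s$ a basis $\bm c$ of their $\F_p$-span. The relation becomes $\bm c\cdot\bm h=0$, where $\bm h=\sum_s\bm\lambda_sG_s$ and the $\bm\lambda_s\in\F_p^J$ are not all zero. The $G_s$ have disjoint supports, so $\bm h\ne0$. By Lemma \ref{L:dense}, the nonzero solution $(1-q^{36AQ})\bm h$ has $\gg X^{1/9}$ exponents up to $36X-12$. All but $O(1)$ of them have the form $36n-12$ with $AQ<n\le X$, $n\equiv B\pmod A$, and
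\[
\ou^*(n)\not\equiv\ou^*(n-AQ)\pmod{p^{d+1}}.
\]
Since $p^{d+1}\mid M$, one of these two values is not $r$ modulo $M$. The theorem follows.
\end{proof}

\begin{remark}
Ji \cite{Ji} has used Voloch's theorem to exclude constant congruences for the cumulative partition function. Lemma \ref{L:dense} plays a similar role in the last step above.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T:list}]
By Theorem \ref{T:main}, we need only consider $M=2$, and $M=4$ with $A$ even and $B$ odd. The numbers $K:=3n-1$ run over the positive integers congruent to $D$ modulo $3A$. Some of them are exactly divisible by two distinct odd primes, so \eqref{parity} and \eqref{BG} force $M\mid r$. Part (1) now follows from \eqref{parity}.

For $M=4$, the congruence holds if and only if no $K$ is twice a square or has the shape in \eqref{BG}. Every $K$ has $\nu_\ell(K)=\nu_\ell(D)$ for $\ell\in\Tc$. This gives (a) and (b).

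Let $\Tc=\emptyset$. The two $2$-adic conditions in (c) say precisely that no $K$ has odd part $5$ or $7$ modulo $8$. If they hold, the shape in \eqref{BG} does not occur, and only the condition from (1) remains. Suppose that they fail. By the Chinese remainder theorem, the $K$ then contain a subprogression $D'$ modulo $A'$ such that the odd part of $D'$ is $5$ or $7$ modulo $8$, $\nu_\ell(A')\ge\nu_\ell(D')+3$ for all primes $\ell\mid A'$, and $\nu_\ell(D')$ is even for the odd ones. By Dirichlet's theorem it contains a number $\gcd(A',D')\lambda$ with $\lambda\nmid A'$ prime. This number has the shape in \eqref{BG}, so the congruence fails.
\end{proof}

\section{Conclusion}

Theorem \ref{T:list} settles the question of congruences for $\ou^*(n)$ on arithmetic progressions. We mention two problems that it leaves open.

The first is the true order of the count in Theorem \ref{T:main}. The exponent $\frac19$ comes from a crude use of Sturm's bound, and one expects a positive proportion of the $n\le X$ to be counted.

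The second is the analogous question for odd unimodal sequences, in which the inequalities are weak (see \cite[Conjecture 1]{BG}). Their generating function involves a false theta function, which is supported on positive squares. Nothing in Section 4 depends on the sign of the squares, but the last step of Proposition \ref{P:zero} does, and we have not treated that case.

\end{document}
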